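# Cosmological perturbations of all orders during radiation-dominated stage: closed-form solutions and convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the perturbed Einstein equation of the radiation-dominated (RD) stage in synchronous coordinates to all orders, for general initial conditions and all couplings of scalar, vector and tensor modes. The $n$th-order metric perturbation is a finite sum of iterated exponential integrals with at most $n$ integrations, and the density contrast and velocity need at most $n-1$. This representation is unique and follows from an algebraic recursion. At 2nd order, the seven types of numerical integrals in the solution of Wang and Zhang reduce to the sine and cosine integrals and one further function, which cannot be eliminated. For the scalar-scalar coupling we give the coefficients explicitly. For analytic initial data of amplitude $\varepsilon$ in a periodic box, without any symmetry, we prove that the series converges to an exact solution up to a conformal time of order $1/|\varepsilon|$. The $n$th coefficient of the density contrast is bounded by $C^n\tau^{n-1}$, and a plane sound wave attains this power of $\tau$ at every order.

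## 1 Introduction

The linear theory of cosmological perturbations [1] describes the early Universe well on large scales. Induced gravitational waves and the steepening of sound waves, however, are nonlinear effects of the RD stage. Their study requires the higher-order solutions, and requires knowing for how long the expansion is valid.

The 2nd-order perturbations in synchronous coordinates were studied by Tomita [2] and by Matarrese *et al.* [3]. Wang and Zhang solved the RD stage for the scalar-scalar coupling [4], and then for the couplings involving tensors [5]. The solutions of Ref. [4] contain seven types of time integrals, $z_1,\dots,z_7$, with up to four integrations, to be evaluated numerically. In Newtonian gauge, closed forms are known for the scalar-induced 2nd-order tensor [6] and scalar [7] modes. Their transformation to synchronous coordinates was studied in Refs. [8]. At 3rd order, the induced tensor modes have been expressed by nested time integrals [9].

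Convergence has been proved for Newtonian dust in Lagrangian coordinates [10]. On a prescribed expanding background, radiation forms shocks [11], on a time scale inversely proportional to the amplitude [12], and sharp lifespans are known for softer fluids [13]. To our knowledge, neither an all-order solution nor a convergence estimate up to that time scale has been given for radiation coupled to gravity.

In this paper we obtain both. We pass through auxiliary coordinates that combine the flat slicing used in inflation [14] with the Dirac gauge [15]. In them the dynamical variables obey oscillator equations with constant frequencies, and the nonlinear terms lose only one derivative. We then apply Chen's iterated integrals [16] and Nagumo's form of the majorant method [17].

In Sec. 2, we set up the exact equations. In Sec. 3, we reduce them to a recursion. In Sec. 4, we solve it at every order and identify the residual gauge modes. In Sec. 5, we work out the 2nd order. In Sec. 6, we prove convergence. Section 7 contains the conclusions. Appendix A treats the iterated integrals, and Appendix B the growth of a plane wave. We set $8\pi G=c=1$.

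## 2 Basic setups

In synchronous coordinates $(\tau,x^i)$ the metric and the fluid are written as
$$
ds^2=\tau^2(-d\tau^2+\gamma_{ij}dx^idx^j),\qquad T_{\mu\nu}=\tfrac13\rho\,(4U_\mu U_\nu+g_{\mu\nu}),\tag{2.1}
$$
with $\rho=3(1+\delta)/\tau^4$ and $v^i=U^i/U^0$. Each perturbation is expanded as $Y=\sum_{n\ge1}\varepsilon^nY_n$, so that $Y^{(n)}=n!\,Y_n$ in the notation of Ref. [4]. The fields are periodic in a fixed box, which is essential only in Sec. 6.

The auxiliary coordinates $(\eta,y^i)$ are defined by
$$
ds^2=\eta^2\big[-N^2d\eta^2+f_{ij}(dy^i+\beta^id\eta)(dy^j+\beta^jd\eta)\big],\qquad \det f=1,\quad \partial_jf^{ij}=0,\tag{2.2}
$$
with $\beta^i$ of zero spatial mean. Every perturbative solution can be put in this form. Indeed, an $n$th-order displacement $\lambda^\mu$ changes $f_{n\,ij}$ by $2\lambda^0\delta_{ij}/\eta+2\partial_{(i}\lambda_{j)}$, which adjusts everything except the transverse traceless part. A time-dependent translation removes the mean of $\beta^i$. A prime denotes $\partial_\eta$, and initial data are given at $\eta=1$.

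Let $\Theta^i_j/\eta^2$ be the extrinsic curvature of the slices, so that $\Theta^i_j=\delta^i_j$ in the background. For the fluid we use $w_\mu=(\rho/3)^{1/4}U_\mu$, $w^i=f^{ij}w_j$, and
$$
\Pi=\frac{\beta^iw_i-w_0}{N},\qquad Q=\Pi^2-w^iw_i,\qquad q=Q\Pi,\qquad V^i=\frac{Nw^i}{\Pi}-\beta^i .
$$
Then $\rho=3Q^2/\eta^4$, and $V^i=dy^i/d\eta$ along the flow. Let $D_i$ and $R^i_j$ be the covariant derivative and Ricci tensor of $f_{ij}$. The standard $3+1$ form of the Einstein equation becomes
$$
\eta^2R+(\mathrm{tr}\,\Theta)^2-\Theta^i_j\Theta^j_i=8Q\Pi^2-2Q^2,\tag{2.3}
$$
$$
\eta\,(D_j\Theta^j_i-\partial_i\mathrm{tr}\,\Theta)=-4qw_i,\tag{2.4}
$$
$$
\eta\,(\partial_\eta-\mathcal L_\beta)f^{ij}=-2(N\Theta^i_lf^{lj}-f^{ij}),\tag{2.5}
$$
$$
\eta\,(\partial_\eta-\mathcal L_\beta)\Theta^i_j=2\Theta^i_j+\eta^2D_jD^iN-N\big(\eta^2R^i_j+\Theta^i_j\,\mathrm{tr}\,\Theta-4Qw^iw_j-Q^2\delta^i_j\big).\tag{2.6}
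$$
The conservation of $T_{\mu\nu}$ is equivalent to $\nabla_\mu(\rho^{3/4}U^\mu)=0$ and $U^\mu\partial_{[\mu}w_{\nu]}=0$, that is,
$$
q'=\partial_i(\beta^iq-NQw^i),\tag{2.7}
$$
$$
w_i'=-\partial_i(N\Pi-\beta^jw_j)+V^j(\partial_iw_j-\partial_jw_i).\tag{2.8}
$$

Coordinates are synchronous when $t=\tau^2/2$ obeys $g^{\mu\nu}t_{,\mu}t_{,\nu}=-1$ and $x^i$ is constant along the gradient lines of $t$. Write
$$
\tau^2=\eta^2+2s,\qquad x^i=y^i+\xi^i,\qquad b_i=\partial_is/\eta,\qquad b^2=f^{ij}b_ib_j .
$$
The two conditions become
$$
s'=\eta\big(N\sqrt{1+b^2}-1+\beta^ib_i\big),\tag{2.9}
$$
$$
\xi^{i\prime}=B^i+B^j\partial_j\xi^i,\qquad B^i=\beta^i+\frac{Nf^{ij}b_j}{\sqrt{1+b^2}} .\tag{2.10}
$$
The synchronous variables are then
$$
\gamma^{ij}=\tau^2g^{\mu\nu}\partial_\mu x^i\partial_\nu x^j,\qquad 1+\delta=\frac{\tau^4Q^2}{\eta^4},\qquad v^i=\frac{(V^j+B^j)\partial_jx^i}{\tau'+V^j\partial_j\tau},\tag{2.11}
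$$
regarded as functions of $(\tau,x)$.

## 3 Perturbed equations of arbitrary order

Set $q=1+\mu$, $N=1+\alpha$, $f^{ij}=\delta_{ij}-H_{ij}$ and $\Theta^i_j=\delta^i_j+\theta^i_j$. We collect the perturbations in the list
$$
W=(\mu,\ w_i,\ H_{ij},\ \eta\,\partial_lH_{ij},\ \theta^i_j,\ \alpha,\ \beta^i,\ \eta\,\partial_j\beta^i,\ b_i).\tag{3.1}
$$
The quantities $f_{ij}$, $Q$, $V^i$, $B^i$ and $\Pi=1+\mu/3-\mu^2/9+w_iw_i/3+\cdots$ are analytic functions of $W$ near $0$.

Only the structure of the coupling terms will matter. Let $P$ stand for a Fourier multiplier $\eta^{-j}P(\mathbf k)$, with an integer $j\ge0$ and $P(\mathbf k)$ bounded. Examples are the scalar, vector and tensor projections, and $1/k$ on the nonzero modes. Let $F$ stand for a power series converging near $0$. We use two symbols:

- $\mathcal A$ denotes a finite sum of terms $P[F(W)]$, where $F$ has no constant or linear part.
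- $\mathcal B$ denotes a finite sum of terms $\mathcal A$ and terms $P[F(W)\,\partial_iW]$, where $F(0)=0$.

Thus $\partial_i\mathcal A$ and $k\mathcal A$ are of type $\mathcal B$. At order $n$, both types contain only $W_1,\dots,W_{n-1}$. Their explicit forms are obtained by expanding the equations of Sec. 2.

Consider first $\mathbf k\ne0$. Write $w_i=-\partial_iu+w_i^\perp$ with $\partial_iw_i^\perp=0$. A superscript $\top$ denotes the symmetric transverse traceless part, and $h=H^\top$.

**Gauge conditions and constraints.** The condition $\det f=1$ expresses $\mathrm{tr}H$ by terms at least quadratic in $H$. Since $k_jH_{ij}=0$, both $H-h$ and $\eta\,\partial_l(H-h)$ are of type $\mathcal A$. So is the antisymmetric part of $\theta$, because $\Theta^i_lf^{lj}$ is symmetric.

By (2.2), the Christoffel symbols of $f$ obey $\Gamma^l_{li}=0$ and $f^{ij}\Gamma^l_{ij}=0$. Hence $R$ is quadratic in first derivatives of $H$, and $\eta^2R=\mathcal A$. The constraints (2.3) and (2.4) give
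$$
\mathrm{tr}\,\theta=2\mu+\mathcal A,\qquad i\eta\,(k_j\theta^j_i-k_i\,\mathrm{tr}\,\theta)=-4w_i+\mathcal A .\tag{3.2}
$$
Equation (2.5), and its contraction with $f_{ij}$, give
$$
\eta H_{ij}'=2\eta\,\partial_{(i}\beta_{j)}+2\alpha\delta_{ij}+2\theta^i_j+\mathcal A,\qquad \eta\,\partial_i\beta^i=-3\alpha-\mathrm{tr}\,\theta+\mathcal A,\tag{3.3}
$$
where the index of $\beta$ is lowered by $\delta_{ij}$. Contracting the first of these with $\hat k_j$ removes $H'$, and the four resulting equations fix $\alpha$ and $\eta k\beta^i$. In particular, by (3.2),
$$
\alpha=\tfrac12(\hat k_i\hat k_j\theta^i_j-\mathrm{tr}\,\theta)+\mathcal A=\frac{2u}{\eta}+\mathcal A .\tag{3.4}
$$

**Scalar and vector modes.** With (3.2)–(3.4), the fluid equations become
$$
\mu'=-k^2u-\frac{6u}{\eta^2}-\frac{2\mu}{\eta}+\mathcal B,\qquad ku'=k\Big(\frac\mu3+\frac{2u}\eta\Big)+\mathcal B,\qquad w_i^{\perp\prime}=\mathcal B .
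$$
In terms of $p\equiv\mu/3+2u/\eta$, the time-dependent coefficients cancel:
$$
(ku)'=kp+\mathcal B,\qquad p'=-\tfrac13k^2u+\mathcal B,\qquad w_i^{\perp\prime}=\mathcal B .\tag{3.5}
$$

**Tensor modes.** In (2.6) we write
$$
\eta^2D_jD^iN=\eta^2\partial_j(D^iN)+\eta\,(\eta\Gamma^i_{jl})f^{lm}\partial_m\alpha .
$$
The first term has no $\top$ part, and the second is $\eta\mathcal B$. So no second derivative of the lapse survives the projection. Also $\eta^2NR^i_j=-\frac12\eta^2\nabla^2H_{ij}+\eta\mathcal B$, and $\mathcal L_\beta\Theta=\mathcal B$. The $\top$ parts of (3.3) and (2.6) are therefore
$$
\eta h'=2\theta^\top+\mathcal A,\qquad \eta\,\theta^{\top\prime}=-\theta^\top-\tfrac12\eta^2k^2h+\eta\mathcal B .
$$
With $\psi\equiv\eta h$ and $\pi\equiv h+2\theta^\top$, they read
$$
\psi'=\pi+\mathcal A,\qquad \pi'=-k^2\psi+\mathcal B .\tag{3.6}
$$

**Homogeneous modes.** For $\mathbf k=0$ we let $\top$ mean symmetric and traceless. Then (3.6) still holds, and (2.7), (3.2) and (3.3) give
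$$
\mu'=0,\qquad w_i=\mathcal A,\qquad \mathrm{tr}\,\theta=2\mu+\mathcal A,\qquad\alpha=-\tfrac23\mu+\mathcal A .\tag{3.7}
$$

Define the dynamical variables
$$
Z=(ku,\ p,\ w^\perp,\ k\psi,\ \pi)\quad(\mathbf k\neq0),\qquad Z=(\mu,\ h,\ \pi)\quad(\mathbf k=0).
$$
The relations above express each entry of $W$ other than $b$ as
$$
W=\sum PZ+\mathcal A .\tag{3.8}
$$
We now have a recursion. At order $n$ we find $Z_n$ from (3.5)–(3.7), the constrained variables from (3.8), $s_n$ and $b_n$ from (2.9), and $\xi_n$ from (2.10). The values of $Z_n$, $s_n$ and $\xi_n$ at $\eta=1$ are the free data.

We have not yet used the mean of (2.8), nor the parts of (2.6) other than $\top$. They hold automatically. Let $n$ be the lowest order at which one of them fails, and put $\mathcal R_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}$. The constraints give $\mathcal R_{0\mu}=0$ at this order, and the identity $\nabla^\mu\mathcal R_{\mu\nu}=-\nabla^\mu T_{\mu\nu}$ can be evaluated with the background connection on its left side. Its time component and (2.7) give $\mathcal R_{ii}=0$. Its space component makes $\partial_j\mathcal R_{ij}$ proportional to the residual of (2.8), which is spatially constant. A divergence has zero mean, so both vanish. Thus $\mathcal R_{ij}=\mathcal R_{ij}^\top$, and this is zero by (3.6), a contradiction.

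The recursion therefore yields the general perturbative solution.

## 4 Solutions of the $n$th-order perturbations

For real frequencies, define the iterated exponential integrals
$$
E(\omega_1,\dots,\omega_m;\eta)=\int_1^\eta\frac{dt}{t}\,e^{i\omega_1t}E(\omega_2,\dots,\omega_m;t),\qquad E(\emptyset;\eta)=1 .\tag{4.1}
$$
We call $m$ the weight and usually omit the argument $\eta$. At weight one, $E(0)=\ln\eta$, and $E(\omega)$ is a combination of sine and cosine integrals.

Let $\mathcal E_m$ be the space of finite linear combinations of
$$
\eta^je^{i\omega\eta}E(\omega_1,\dots,\omega_l),\qquad j\in\mathbb Z,\quad \omega\in\mathbb R,\quad l\le m,\tag{4.2}
$$
with $\mathcal E_m=0$ for $m<0$. Appendix A shows that the functions (4.2) are linearly independent and that
$$
\mathcal E_l\,\mathcal E_m\subset\mathcal E_{l+m},\qquad \partial_\eta\mathcal E_m\subset\mathcal E_m,\qquad \int\mathcal E_m\,d\eta\subset\mathcal E_{m+1}.\tag{4.3}
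$$
Each of these operations takes finitely many algebraic steps.

Take data with finitely many Fourier modes at each order. The $n$th-order solution is polynomial in the data, so this also determines the kernels for any spectrum. We say that a series $Y$ has *defect* $j$ if the Fourier coefficients of $Y_n$ lie in $\mathcal E_{n-j}$ for all $n$. By (4.3), defects add under products. They are preserved by derivatives, by powers of $\eta$ and by the multipliers $P$.

We show by induction that $W$ and $s$ have defect 1. If this holds below order $n$, then $\mathcal A_n$ and $\mathcal B_n$ lie in $\mathcal E_{n-2}$. Solving (3.5) and (3.6) takes one integration of these terms against $1$, $e^{\pm ik\eta/\sqrt3}$ or $e^{\pm ik\eta}$. For $\mathbf k=0$ we use $(\psi-\eta\pi)'=\mathcal A-\eta\mathcal B$. Hence $Z_n\in\mathcal E_{n-1}$, and the same holds for the variables (3.8).

Integrating (2.9) might seem to raise the weight again. However, (3.4) gives $s'=2u+\eta\mathcal A$, so that by (3.5)
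$$
\Big(s+\frac{6p}{k^2}\Big)'=\eta\mathcal A+\mathcal B .\tag{4.4}
$$
For $\mathbf k=0$ we have $s'=-\frac23\mu\eta+\eta\mathcal A$ with constant $\mu$. In both cases $s_n\in\mathcal E_{n-1}$, which completes the induction.

Now $B$ has defect 1, and a second induction in (2.10) shows that $\xi$ has defect 0. By (2.11), as functions of $(\eta,y)$, the series $\gamma_{ij}-\delta_{ij}$ has defect 0, while $\delta$ and $v^i$ have defect 1. The displacement $(\tau-\eta,\xi)$ has defect 0, and so has its inverse, which is obtained by iteration. Taylor expansion in a displacement of defect 0 preserves defects. We have thus proved the following.

**Result 1.** *For general initial data, all couplings and every $n\ge1$, the Fourier kernels of the synchronous solution satisfy, as functions of $\tau$,*
$$
\gamma^{(n)}_{ij}\in\mathcal E_n,\qquad \delta^{(n)},\ v^{(n)i}\in\mathcal E_{n-1}.\tag{4.5}
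$$
*Their expansions in the functions (4.2) are unique and are obtained in finitely many algebraic steps.*

The Poisson gauge is reached from (2.2) by a displacement that is fixed at each order without any time integration. This displacement has defect 1, so the $n$th-order Poisson-gauge kernels lie in $\mathcal E_{n-1}$. In particular, the nested 3rd-order kernels of Refs. [9] need no function beyond $E(\omega_1,\omega_2)$.

The residual gauge modes are the data of $s$ and $\xi$, which do not enter the equations for $Z$. Changing them at order $n$ gives
$$
s_n\to s_n+A(\mathbf y),\qquad \xi_n^i\to\xi_n^i+A^{,i}\ln\eta+C^i(\mathbf y).
$$
For $n=1,2$ these are the residual transformations of Ref. [4].

## 5 2nd-order solutions by scalar-scalar coupling

For an irrotational fluid, (2.8) is solved by $w_\mu=-\partial_\mu\varphi$. We write $\varphi=\eta e^\zeta$. The 1st-order scalar solution is
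$$
\zeta_1=\sum_ac_a\,e^{i\mathbf k_a\cdot\mathbf y}\zeta_a,\qquad \zeta_a=\frac{e^{i\omega_a\eta}}{\eta},\qquad \omega_a=\pm\frac{k_a}{\sqrt3}.
$$
With $\sigma=-6\nabla^{-2}\zeta_1$ and $C'=\sigma/\eta$, we have
$$
\alpha_1=2\zeta_1,\quad \beta_1=\nabla\sigma',\quad s_1=-(\eta\sigma)',\quad \xi_1=-\nabla C,\quad C_a=\frac{2}{\omega_a^2}\big[i\omega_aE(\omega_a)-\zeta_a\big].\tag{5.1}
$$
This reproduces the 1st-order modes of Ref. [4], with $c_a=iD_3/\sqrt3$ for $\omega_a>0$ and $c_a=-iD_2/\sqrt3$ for $\omega_a<0$.

**Equations.** In the products below, $\zeta$ means $\zeta_1$. To 2nd order, $f_{ij}=\delta_{ij}+h_{ij}$ and $N\Theta^i_j=\delta_{ij}+\eta(\frac12h'_{ij}-\partial_{(i}\beta_{j)})$. Put $N=e^{2\zeta}(1-m)$, with $m$ of 2nd order. The constraints (2.4) and (2.3) become
$$
\partial_im+\tfrac14\eta\nabla^2\beta^\perp_{2\,i}=\eta\,\zeta_{,j}\sigma'_{,ij},\tag{5.2}
$$
$$
-\nabla\cdot\beta_2=6\zeta_2'+\frac{3m}{\eta}-6\nabla\sigma'\cdot\nabla\zeta-\eta|\nabla\zeta|^2+\tfrac14\eta\,\sigma'_{,ij}\sigma'_{,ij}.\tag{5.3}
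$$
Equation (2.7) reads $(\partial_\eta-\beta\cdot\nabla)\ln q-\nabla\cdot\beta=q^{-1}\nabla\cdot(NQ\nabla\varphi)$. To the required order,
$$
\ln q=-3\zeta+3\eta\zeta'+3m-3\eta\nabla\sigma'\cdot\nabla\zeta-\tfrac32\eta^2\zeta'^2-\eta^2|\nabla\zeta|^2,\qquad NQ\nabla\varphi=\eta e^\zeta(1+2\eta\zeta')\nabla\zeta .
$$
Using (5.2), (5.3) and $\sigma''=-2\sigma'/\eta-2\zeta$, we obtain
$$
\begin{aligned}(3\partial_\eta^2-\nabla^2)(\eta\zeta_2)=\eta\big[&4\zeta\nabla^2\zeta+|\nabla\zeta|^2+4\eta\nabla\zeta\cdot\nabla\zeta'-3\zeta'^2+6\nabla\sigma'\cdot\nabla\zeta'\\&-\tfrac14\sigma'_{,ij}\sigma'_{,ij}-3\nabla^{-2}\partial_i(\zeta'_{,j}\sigma'_{,ij})\big].\end{aligned}\tag{5.4}
$$
The $\top$ part of (2.6), with $\theta_2^\top=\eta(\frac12h_2'+2\zeta\sigma'_{,ij})^\top$, gives
$$
(\partial_\eta^2-\nabla^2)(\eta h_{2\,ij})=\eta\big[2\sigma'_{,il}\sigma'_{,jl}+8\zeta'\sigma'_{,ij}\big]^\top .\tag{5.5}
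$$
Finally, (2.9) and (2.10) give
$$
s_2'=\eta\big(2\zeta_2+2\zeta^2-m-\tfrac12|\nabla\sigma'|^2\big)+\frac{|\nabla\sigma|^2}{2\eta},\qquad \xi_2'=\beta_2+\frac{\nabla s_2+2\zeta\nabla s_1}{\eta}+C'_{,j}\nabla C_{,j}.\tag{5.6}
$$

**Solutions.** Write $Y_2=\frac12\sum_{a,b}c_ac_b\,e^{i\mathbf k\cdot\mathbf y}\hat Y$ with $\mathbf k=\mathbf k_a+\mathbf k_b$, and take $\mathbf k\neq0$. For each pair define
$$
\kappa=\mathbf k_a\cdot\mathbf k_b,\quad \Sigma=k_a^2+k_b^2,\quad \Omega=\omega_a+\omega_b,\quad \varpi=\omega_a\omega_b,\quad z=\frac{\kappa}{3\varpi},\quad \nu=\frac k{\sqrt3},\quad \Lambda=k^2-\frac\Sigma3 .
$$
Here $z$ is the cosine of the angle between the two directions of propagation. We also need
$$
g_0=2+\frac{z\Sigma}{3\varpi},\qquad g_1=11-3z^2-6g_0+\frac{3\kappa g_0}{k^2},\qquad g_2=\frac{4\,[\kappa^2-\Sigma^2+3z^2(\Sigma+\kappa)^2]}{3k^2},
$$
$$
g_3=\frac{2g_2}{\nu^2}+2+12z-6z^2,\qquad g_4=\frac{6\kappa(1+z)}{k^2}+\frac{4z}{1-z},
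$$
which satisfy $3g_2=6\kappa-4\Sigma-2\kappa g_1$.

Let $X=e^{i\Omega\eta}/\eta$ and $\tilde X=\eta\zeta_a'\zeta_b'$. The sources in (5.4) and (5.5) have the kernels
$$
(6\kappa-4\Sigma)X-4i\kappa\Omega e^{i\Omega\eta}+6g_1\tilde X,\qquad -\frac{8\Lambda}{\varpi^2}(k_{ai}k_{aj})^\top\tilde X ,
$$
respectively. Direct differentiation shows that $2\tilde X=X''+\Sigma X/3$, and that
$$
I_\lambda=\frac{e^{i\lambda\eta}E(\Omega-\lambda)-e^{-i\lambda\eta}E(\Omega+\lambda)}{2i\lambda}
$$
solves $I_\lambda''+\lambda^2I_\lambda=X$. Hence
$$
\eta\hat\zeta=g_1X+g_2I_\nu+\frac{2iz\Omega}{1-z}e^{i\Omega\eta},\qquad \eta\hat h_{ij}=\frac{4\Lambda}{\varpi^2}(k_{ai}k_{aj})^\top(\Lambda I_k-X).\tag{5.7}
$$

Equation (5.2) gives $\hat m=-(6\kappa/k^2)\,[i\Omega(1+z)-g_0/\eta]\,X$. To integrate (5.6) we use the primitives of $e^{i\Omega\eta}/\eta^j$,
$$
e_1=E(\Omega),\qquad e_2=i\Omega e_1-X,\qquad e_3=\tfrac12(i\Omega e_2-X/\eta),
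$$
together with $\int I_\nu\,d\eta=(e_1-I_\nu')/\nu^2$. We find
$$
\hat s=g_3e_1-\frac{2g_2}{\nu^2}I_\nu'+g_4e^{i\Omega\eta}+\frac{12iz\Omega}{\varpi}X,\tag{5.8}
$$
$$
\begin{aligned}\hat{\boldsymbol\xi}={}&i\mathbf k\,(L_1+L_2)+\frac{24z(\omega_a-\omega_b)}{k^2}\,\mathbf k_a^\perp\Big(e_2+\frac{i\Omega}{\varpi}e_3\Big)\\&+4\Big(\frac{\mathbf k_a}{\omega_a}+\frac{\mathbf k_b}{\omega_b}\Big)e_2-i\kappa\,(\mathbf k_bJ_{ab}+\mathbf k_aJ_{ba}).\end{aligned}\tag{5.9}
$$
Here $\mathbf k_a^\perp$ is the part of $\mathbf k_a$ orthogonal to $\mathbf k$. The functions $L_1$, $L_2$ and $J_{ab}$ are primitives of the potential of $\hat\beta$, of $\hat s/\eta$ and of $C_a'C_b$:
$$
k^2L_1=6\hat\zeta+2\kappa(1-3z)e_1+18i\Omega\Big[2z-z^2-\frac{\kappa(1+z)}{k^2}\Big]e_2+6(g_1+1+6z^2)e_3,
$$
$$
L_2=g_3E(0,\Omega)-\frac{g_2}{\nu^2}\big[E(\nu,\Omega-\nu)+E(-\nu,\Omega+\nu)\big]+g_4e_1+\frac{12iz\Omega}{\varpi}e_2,
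$$
$$
J_{ab}=\frac4{\varpi^2}\big[i\omega_be_2-e_3-i\omega_b\zeta_aE(\omega_b)-\varpi E(\omega_a,\omega_b)\big].
$$
For $z=1$ the source is resonant. The terms containing $1/(1-z)$ in $\eta\hat\zeta$, $\hat s$ and $L_2$ are then replaced, respectively, by
$$
-\frac{2\kappa}{3}\eta e^{i\Omega\eta},\qquad \frac{4\kappa}{3\Omega^2}(i\Omega\eta-1)e^{i\Omega\eta},\qquad \frac{4\kappa}{3\Omega^2}(e^{i\Omega\eta}-e_1).
$$

**Synchronous variables.** No further integration is needed. Write $\eta=\tau+T$ and $y=x+\Xi$, and evaluate all functions at $(\tau,x)$. Then $T_1=-s_1/\tau$, $\Xi_1=-\xi_1$, and
$$
\tau T_2=-s_2-T_1s_1'-\Xi_1\cdot\nabla s_1-\tfrac12T_1^2,\qquad \Xi_2=-\xi_2-T_1\xi_1'-\Xi_1\cdot\nabla\xi_1 .
$$
Substitution in (2.2) gives the 2nd-order metric, including its scalar, vector and tensor parts:
$$
\begin{aligned}\tfrac12\gamma^{(2)}_{ij}={}&h_{2\,ij}+\Big(\frac{2T_2}{\tau}+\frac{T_1^2}{\tau^2}\Big)\delta_{ij}+2\Xi_{2(i,j)}+\frac{4T_1}{\tau}\Xi_{1(i,j)}\\&+\Xi_{1l,i}\Xi_{1l,j}-T_{1,i}T_{1,j}+2\beta_{1(i}T_{1,j)} .\end{aligned}\tag{5.10}
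$$
In synchronous coordinates the fluid potential has the coefficients
$$
\varphi_1=T_1+\tau\zeta_1,\qquad \varphi_2=T_2+\tau\zeta_2+\tfrac12\tau\zeta_1^2+(T_1\partial_\tau+\Xi_1\cdot\nabla)(\tau\zeta_1).
$$
The density contrast and velocity follow by differentiation:
$$
1+\delta=\big[(\partial_\tau\varphi)^2-\gamma^{ij}\varphi_{,i}\varphi_{,j}\big]^2,\qquad v^i=-\gamma^{ij}\varphi_{,j}/\partial_\tau\varphi .\tag{5.11}
$$
The general 2nd-order solution is obtained by adding any solution of the linear equations.

The coefficients of $I_k$ and $I_\nu$ can be compared with the Newtonian-gauge results. Put $\bar u=k_a/k$ and $\bar v=k_b/k$. Then $4\Lambda^2/\varpi^2=4(\bar u^2+\bar v^2-3)^2/(\bar u\bar v)^2$ is the factor found in Refs. [6]. Likewise,
$$
12\bar u^2\bar v^2g_2/k^2=3(\bar u^4-\bar v^4)^2-6(\bar u^4+\bar v^4)+3-8\bar u^2\bar v^2(1+\bar u^2+\bar v^2)
$$
is the polynomial in the late-time amplitude $\mathcal Y_{\rm h,late}$ of Ref. [7].

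**The remaining function is necessary.** Of the seven types $z_1,\dots,z_7$ in Ref. [4], only $E(\omega_1,\omega_2)$ remains, which is the member $n=1$ of $z_2$. By Result 1 the same is true for all other couplings.

To see that it cannot be removed, take $\mathbf k_a\perp\mathbf k_b$ and $\omega_a=\omega_b=\omega>0$. Then $\nu=\sqrt2\,\omega$, $\Omega=2\omega$ and $g_2=-8\omega^2$. The kernel of $\gamma^{(2)}_{ij}$ contains $-6g_2\hat k_i\hat k_jE(\nu,\Omega-\nu)$, but it does not contain $E(\Omega-\nu,\nu)$. By Appendix A, any product of weight-one functions is symmetric under permutation of its frequencies, and the expansion (4.2) is unique. Hence this kernel is not a polynomial in logarithms and sine and cosine integrals with coefficients in $\mathcal E_0$.

## 6 Convergence of the perturbation series

We now allow infinitely many modes. For some $0<r\le1$, let
$$
\mathcal D_n=\sum_{\mathbf k}e^{rk}\big(|Z_{n\mathbf k}|+(1+k)|s_{n\mathbf k}|+|\xi_{n\mathbf k}|\big)_{\eta=1}.\tag{6.1}
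$$
We call the data *analytic* if $\mathcal D(\varepsilon)=\sum_n\mathcal D_n\varepsilon^n$ has a nonzero radius of convergence. An example is any finite set of 1st-order modes, with vanishing higher-order data. In this section $s/\eta^2$ and $\xi/\eta$ are appended to the list $W$, and $C$ denotes constants independent of $n$ and of time.

**Norms.** Let $\eta$ be complex, with $\mathrm{Re}\,\eta>\frac12$, and let $0<d<r-|\mathrm{Im}\,\eta|$. Define
$$
\|Y\|_{\eta,d}=\sum_{\mathbf k}e^{(r-d-|\mathrm{Im}\,\eta|)k}\,|Y_{\mathbf k}(\eta)|,\qquad \ell=1+|\eta-1|,\qquad\lambda=\ell/d\ge1 .
$$
This norm is submultiplicative, and the multipliers $P$ are bounded in it. Also $|\eta|\le\ell\le5|\eta|$. Put
$$
A_n=\sup_{\eta,d}\lambda^{1-n}\|W_n\|_{\eta,d},\qquad A(\varepsilon)=\sum_nA_n\varepsilon^n ,
$$
the latter being a formal series for the moment. We bound $A_n$ by induction.

Since $ke^{-\Delta k}\le1/(e\Delta)$, we have $\|\partial_iY\|_{\eta,d}\le\|Y\|_{\eta,d-\Delta}/(e\Delta)$ for $0<\Delta<d$. Choose $\Delta=d/m$, or $\Delta\to d$ if $m=1$, and use $(1-1/m)^{1-m}<e$. This gives
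$$
\|\partial_iW_m\|_{\eta,d}\le mA_m\lambda^{m-1}/d .\tag{6.2}
$$
A product of $j\ge2$ entries of $W$ of total order $n$ carries the factor $\lambda^{n-j}\le\lambda^{n-2}$. Only finitely many convergent series $F$ occur. So there is a constant $M$ such that
$$
\|\mathcal A_n\|_{\eta,d}\le C\Phi_n\lambda^{n-2},\qquad \|\mathcal B_n\|_{\eta,d}\le C\,n\,\Phi_n\lambda^{n-2}/d ,\tag{6.3}
$$
where $\Phi_n$ is the coefficient of $\varepsilon^n$ in $A^2/(1-MA)$. It depends only on $A_1,\dots,A_{n-1}$, and $\Phi_1=0$.

**Time integration.** We integrate along the straight segment from $1$ to $\eta$. On it $|dt|=d\ell$, and $|\mathrm{Im}(\eta-t)|=|\mathrm{Im}\,\eta|-|\mathrm{Im}\,t|$. For $n\ge2$,
$$
\int_1^\eta\|\mathcal B_n\|_{t,d}\,|dt|\le C\frac{n}{n-1}\Phi_n\lambda^{n-1}\le2C\Phi_n\lambda^{n-1}.\tag{6.4}
$$
Thus the integration compensates the factor $n$ caused by the single derivative in $\mathcal B$.

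For $\mathbf k\ne0$, the variables $Z$ obey (3.5) and (3.6) with sources of type $\mathcal B$. Their free propagator consists of constants and of sines and cosines of $k(\eta-t)$ and $k(\eta-t)/\sqrt3$. It is bounded by $Ce^{k|\mathrm{Im}(\eta-t)|}$, and is therefore bounded from the norm $\|\cdot\|_{t,d}$ to the norm $\|\cdot\|_{\eta,d}$. By (6.4),
$$
\|Z_n\|_{\eta,d}\le C(\mathcal D_n+\Phi_n)\lambda^{n-1}.\tag{6.5}
$$
The same argument applies to $\mu$ and $\pi$ at $\mathbf k=0$.

For the other variables, suppose that $Y'=L+\eta\mathcal B$, that $L_n$ obeys the bound (6.5), and that the data of $Y_n$ are bounded by $C\mathcal D_n$. Integrating, and using (6.4) with $|t|\le\ell\le5|\eta|$, we see that $Y_n/\eta$ obeys (6.5) too. We apply this observation three times:

1. To the mean of $\psi$. This bounds the mean of $h$, and then (3.8) bounds all the constrained variables.
2. To $(\partial_is)'=2\partial_iu+\eta\mathcal B$. This bounds $b$.
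3. To (2.10), which reads $\xi'=\beta+b+\eta\mathcal B$ because $B\cdot\partial\xi=\eta B\cdot\partial(\xi/\eta)$. This bounds $\xi/\eta$.

Integration of $s'=\eta(\alpha+\mathcal A)$ bounds $s/\eta^2$ directly. Altogether,
$$
A_n\le C(\mathcal D_n+\Phi_n).
$$
By the implicit function theorem, the equation $\bar A=C[\mathcal D(\varepsilon)+\bar A^2/(1-M\bar A)]$ has an analytic solution with $\bar A(0)=0$. Its coefficients obey the same recursion with equality, so they dominate $A_n$. Hence $A_n\le C^n$. Taking $d=r/2$, we obtain
$$
|W_n(\eta,y)|\le C^n\ell^{\,n-1}\qquad\text{for}\quad \mathrm{Re}\,\eta>\tfrac12,\quad|\mathrm{Im}\,\eta|+|\mathrm{Im}\,y|<\tfrac r2 .\tag{6.6}
$$
On this domain, for small $|\varepsilon|\ell$, the series converges to a holomorphic function of $(\varepsilon,\eta,y)$ with $|W|\le C|\varepsilon|$. It solves the exact equations, since it solves them at each order.

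**Return to synchronous coordinates.** Fix real $\tau\ge1$ and $x$, and consider the complex ball of radius $r/4$ centered at $(\eta,y)=(\tau,x)$. On it the map
$$
(\eta,y)\mapsto\big(\eta\sqrt{1+2s/\eta^2},\ y+\xi\big)
$$
differs from the identity by at most $C|\varepsilon|\tau$. By Cauchy's inequality, so does its Jacobian matrix on the ball of half the radius. For $|\varepsilon|\tau<c_0$, with $c_0$ a small constant, the contraction principle gives a unique preimage of $(\tau,x)$ in the smaller ball, holomorphic in $\varepsilon$. By (2.11), on the disk $|\varepsilon|<c_0/\tau$,
$$
|\gamma_{ij}-\delta_{ij}|\le C|\varepsilon|\tau,\qquad |\delta|+|v|\le C|\varepsilon| .
$$
Cauchy's inequality in $\varepsilon$ now yields our second result.

**Result 2.** *For analytic data there is a constant $C$, depending only on the box and the data, such that for all $n\ge1$, $\tau\ge1$ and $x$,*
$$
\frac{|\gamma^{(n)}_{ij}|}{n!}\le C^n\tau^n,\qquad \frac{|\delta^{(n)}|+|v^{(n)}|}{n!}\le C^n\tau^{n-1}.\tag{6.7}
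$$
*For real data and real $\varepsilon$, the series converges to an exact solution of the Einstein equation on $1\le\tau<1/(C|\varepsilon|)$.*

In particular, for $C|\varepsilon|\tau\le\frac12$, truncating $\delta$ or $v$ after order $n$ causes an error of at most $2C|\varepsilon|(C|\varepsilon|\tau)^n$.

For a plane sound wave with $u_1=e^{i(ky^1+\omega\eta)}$ and $\omega=k/\sqrt3$, Appendix B shows that for each $n$, as $\tau\to\infty$,
$$
\frac{\delta^{(n)}}{n!}=4i\omega\,\frac{n^{n-1}}{n!}\,(-2\omega^2\tau)^{n-1}e^{in(kx^1+\omega\tau)}+o(\tau^{n-1}).\tag{6.8}
$$
For the real wave $u_1+\mathrm{c.c.}$, this is the highest harmonic of order $n$. Thus the bound on $\delta^{(n)}$ in (6.7) is optimal at every order, up to the value of $C$.

The time scale is optimal in the following sense. Suppose that for this wave $\delta$ is holomorphic on a disk $|\varepsilon|<R(\tau)$, and is bounded there by a fixed power of $\tau$. Then (6.8) and Cauchy's inequality, with $n$ arbitrarily large, give $R(\tau)\le\tau^{-1+o(1)}$.

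## 7 Conclusion and discussion

We have obtained the general perturbative solution of the RD stage in synchronous coordinates. It includes both sound modes, vorticity, gravitational waves and the homogeneous backreaction. Each order adds at most one integration. At 2nd order, Eqs. (5.7)–(5.11) replace the integral solutions of Ref. [4]. The density contrast and velocity need only sine and cosine integrals, and the metric needs one more function.

We have also shown that the series converges up to $\tau\sim1/|\varepsilon|$, with a bound on the truncation error. This is the time scale on which sound waves steepen on a fixed background [12]. Coupling to gravity therefore does not shorten, in order of magnitude, the period during which perturbation theory is valid for analytic data.

Some questions remain. The constant in Result 2 depends on the box and on data given at a finite time, and we have not treated the limits of infinite volume or of data at the singularity. We have not proved that a shock forms, or that the series diverges, at later times. Viscosity and neutrino free streaming are omitted. For a continuous spectrum, the momentum integrals over the kernels must still be performed.

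## Appendix A Properties of the iterated integrals

Let $\mathsf w$ denote a list of frequencies. From (4.1), $E(\omega,\mathsf w)'=e^{i\omega\eta}E(\mathsf w)/\eta$, which gives the second relation in (4.3). Differentiating $E(\mathsf w)E(\tilde{\mathsf w})$ and using induction shows that this product is the sum of $E$ over all order-preserving interleavings of the two lists [16]. This gives the first relation. It also shows that $E(\omega_1)\cdots E(\omega_m)$ is the sum over all permutations of the frequencies.

Repeated integration by parts gives
$$
\eta^je^{i\omega\eta}=G'+c\,\frac{e^{i\omega\eta}}{\eta},\qquad G\in\mathcal E_0,
$$
with $c=0$ for $j\ge0$ and $c=(i\omega)^{-j-1}/(-j-1)!$ for $j<0$. Therefore
$$
\int\eta^je^{i\omega\eta}E(\mathsf w)\,d\eta=c\,E(\omega,\mathsf w)+G\,E(\mathsf w)-\int G\,E(\mathsf w)'\,d\eta .
$$
The last integrand has lower weight, so induction gives the third relation.

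For independence we adapt an argument known for hyperlogarithms [18]. The functions $\eta^je^{i\omega\eta}$ are independent. Suppose that $\sum c_{\mathsf w}E(\mathsf w)=0$, with $c_{\mathsf w}\in\mathcal E_0$ not all zero. Choose such a relation with the least top weight $m\ge1$, and then with the fewest terms of that weight.

If we differentiate the relation, or multiply it by an element of $\mathcal E_0$, the top coefficients are simply differentiated or multiplied. These operations can turn any nonzero element of $\mathcal E_0$ into $1$: we clear the negative powers, remove all exponentials but one by operators $\partial_\eta-i\omega$, and differentiate the remaining polynomial. So we may assume that one top coefficient equals $1$.

The derivative of this relation has fewer top terms, so all its coefficients vanish. Hence the top coefficients are constants, and for each list $\mathsf w$ of length $m-1$,
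$$
c_{\mathsf w}'=-\sum_\omega c_{(\omega,\mathsf w)}\frac{e^{i\omega\eta}}{\eta}.
$$
Some Laurent polynomial $G$ would then satisfy $G'+i\omega G=c/\eta$ with $c\neq0$. But the left side has either no pole or a pole of order at least two. This contradiction proves independence.

## Appendix B Late-time growth of a plane sound wave

Take $u_1=e^{i\vartheta}$ with $\vartheta=ky^1+\omega\eta$, and let all other data vanish. Write $\partial=\partial_1$ and $w=-\partial u$. Order $n$ is proportional to $e^{inky^1}$. Symmetry about the axis gives $H=0$ and makes $\theta$ diagonal.

By (6.6), a product of $j$ entries of $W$ is $O(\eta^{n-j})$ at order $n$. Since $\eta\,\partial\beta$ is an entry of $W$, we have $\beta_n=O(\eta^{n-2})$. Equations (2.4) and (2.5) give $\eta\,\partial\theta^2_2=2qw$ and $N(1+\theta^2_2)=1$, so that $\alpha_n=2u_n/\eta+O(\eta^{n-3})$. Up to terms that are $O(\eta^{n-3})$ at order $n$, the fluid equations become
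$$
u'=p+\tfrac13w^2-\tfrac19\mu^2,\qquad p'=\tfrac13\partial^2u-\tfrac29\,\partial(\mu w).
$$
For $r_\pm=p\pm\partial u/\sqrt3$, these read
$$
r_\pm'\mp\frac{\partial r_\pm}{\sqrt3}=-\frac29\,\partial(\mu w)\pm\frac1{\sqrt3}\,\partial\Big(\frac{w^2}3-\frac{\mu^2}9\Big).\tag{B.1}
$$

We claim that $p_n=\bar p_n\eta^{n-1}e^{in\vartheta}+o(\eta^{n-1})$ and $r_{-,n}=o(\eta^{n-1})$. This holds for $n=1$ with $\bar p_1=i\omega$. If it holds below order $n$, we may put $\mu=3p$ and $w=-\sqrt3\,p$ on the right of (B.1). That side becomes $(2/\sqrt3)\,\partial(p^2)+o(\eta^{n-2})$. It is resonant for $r_+$ and nonresonant for $r_-$. Integration proves the claim, with
$$
(n-1)\,\bar p_n=in\omega\sum_{j=1}^{n-1}\bar p_j\bar p_{n-j}.
$$
The numbers $t_n=n^{n-1}/n!$ obey Abel's identity $2(n-1)t_n=n\sum_jt_jt_{n-j}$. Hence $\bar p_n=i\omega\,t_n(-2\omega^2)^{n-1}$.

The leading term of $u_n$ oscillates, so induction in (2.9) gives $s_n=o(\eta^n)$ and $b_n=o(\eta^{n-1})$. Then (2.10) gives $\xi_n=o(\eta^n)$. By (6.6) and Cauchy's inequality, every derivative of $W_m$ is $O(\eta^{m-1})$. Passing to $(\tau,x)$ in (2.11) therefore changes $\delta_n$ only by $o(\tau^{n-1})$. Since $(Q^2)_n=4p_n+o(\eta^{n-1})$, Eq. (6.8) follows.
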